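\documentclass[aps,prd,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\dG}{\delta G}
\newcommand{\dGt}{\delta\tilde G}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator*{\FP}{FP}
\DeclareMathOperator*{\fp}{fp}

\begin{document}

\title{Point particles in general relativity:\\
skeletonized field equations beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field of a small body is generically integrable at its worldline only
through second order in its mass, and existing distributional forms of the
perturbative Einstein equations on a generic vacuum background stop at that
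order. Here we remove this restriction. At every order, and for any multipole
structure, we show that the local solutions used in matched asymptotic
expansions are equivalent to solutions of a distributional equation. Its source
consists of a Hadamard finite part, an explicit flux term, and a Mathisson
skeleton. For a nonspinning, spherical body we determine the skeleton through
fourth order. It is Detweiler's stress-energy tensor plus one correction, cubic
in the mass, without which the equation has no solution. We also sum, to all
orders in the regular field, the delta-function source recently found by
Musaeus, Pound, and Upton, which gives a puncture-free third-order equation in
the Lorenz gauge. Finally, we show how these sources arise as distributional
limits for smooth, shrinking bodies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

From far away, a small body looks like a point. Turning this observation into a
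field equation is easy in linearized gravity, while in the exact theory
classical distributions cannot accommodate it~\cite{GT}. Perturbation theory
lies between these extremes. At a distance $\rho$ from the worldline, the
$n$th-order field of a mass $m$ grows like $m^n/\rho^n$, so it is locally
integrable only for $n\leq2$. Our aim is to formulate point-particle field
equations past this threshold, on a generic vacuum background, and to make them
explicit at third and fourth order.

\subsection{Perspectives on higher-order sources}

For a test body, the answer is Mathisson's skeleton: a conserved sum of delta
functions and their derivatives, whose coefficients are the body's multipole
moments~\cite{Mathisson}. Dixon showed that conservation constrains only the
momentum and spin~\cite{Dixon}; see Ref.~\cite{SL} for a recent all-multipole
formula. Harte extended these laws of motion to self-gravitating material
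bodies~\cite{Harte}. These results concern the body's stress-energy and motion.
They do not say how to integrate the singular nonlinear terms in its field
equation.

A second approach postulates a point source and regularizes it. This is the
method of effective field theory, in flat~\cite{GR} and
curved~\cite{GH,MRW} backgrounds. About flat spacetime, dimensional
regularization is known to require a counterterm at order $m^3$~\cite{GR,MV}.
It has recently been carried to high order in the static two-body problem by
writing it as a finite part plus local corrections~\cite{LY}. Also in flat
spacetime, Blanchet and Damour iterated the vacuum equations to all orders using
finite parts, correcting the divergence of the solution at each step~\cite{BD},
and Blanchet matched the result to extended sources~\cite{Blanchet}. Our
all-orders construction carries their strategy over to a curved background.

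The third approach, which we follow, is that of matched asymptotic
expansions~\cite{GW,Pound12}. Pound constructed the local field outside a small
body at every order and associated a skeleton with its linear ``seed''
parts~\cite{Pound12,Pound15}. The remaining, nonlinear parts had to be supplied
by a puncture. Building on a proposal of Detweiler~\cite{Detweiler}, Upton and
Pound found a distributional source for the complete second-order
field~\cite{UP}. Musaeus, Pound, and Upton~\cite{MPU} then put the equation in
the form
\begin{equation}\label{eq:MPU}
 \dG[h^{(2)}]=8\pi\bigl(\tilde T^{(2)}-T_Q\bigr)
 -\Pf\delta^2G[h^{(1)},h^{(1)}].
\end{equation}
Here $\dG$ and $\delta^2G$ are the linear and quadratic parts of the Einstein
tensor, and $\mathrm{Pf}$ is the Hadamard partie finie. The term
$\tilde T^{(2)}$ is the second-order part of Detweiler's stress-energy tensor,
and $T_Q$ is a further delta function, linear in the regular field. The
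derivation relies on the integrability of $h^{(2)}$. Reference~\cite{MPU}
leaves open both the extension to higher orders and the relation to limits of
smooth bodies. To our knowledge, Eq.~\eqref{eq:MPU} is the highest-order result
of its kind on a generic background.

\subsection{This paper}

Write the metric as $g+h$, with $g$ a vacuum background and
$h=\sum_{n\geq1}\e^nh^{(n)}$. Define the nonlinear source
$N\coloneqq G[g+h]-\dG[h]=\sum_n\e^nN^{(n)}$, where $G$ has both indices
raised. Away from the worldline $\gamma$,
\begin{equation}\label{eq:off}
 \dG[h^{(n)}]=-N^{(n)}\qquad\text{for }x\notin\gamma,
\end{equation}
and $N^{(n)}$ involves only fields of lower order.

Our first result is that, for every $n$, Eq.~\eqref{eq:off} is equivalent to a
distributional equation,
\begin{equation}\label{eq:allorders}
 \dG[H^{(n)}]=8\pi T^{(n)}-\widehat N^{(n)} .
\end{equation}
The unknown $H^{(n)}$ is a distribution that equals $h^{(n)}$ off $\gamma$. The
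source $\widehat N^{(n)}$, given in Eq.~\eqref{eq:Nhat}, is $\Pf N^{(n)}$ plus
a term built from the flux of $N^{(n)}$ through a small tube. The skeleton
$T^{(n)}$ is constrained only by ten ordinary differential equations. No
symmetry of the body, parity condition on the gauge, or singular-regular split
is needed.

Our second result gives the skeleton explicitly for a nonspinning, spherical
body. Let $\tilde g=g+h^\R$ be the smooth effective metric, and let tildes mark
quantities built from it. In particular, $\dGt$ is the linearization of $G$
about $\tilde g$, the tidal tensor is
$\tilde\cE_{\alpha\beta}=\tilde R_{\alpha\mu\beta\nu}\tilde u^\mu\tilde u^\nu$,
and
$\tilde\delta_\gamma\coloneqq\int_\gamma\delta^4(x-x_p)\,d\tilde\tau/\sqrt{-\tilde g}$.
We show that
\begin{equation}\label{eq:fourth}
 \dGt[H]+\Pf\bigl\{G[g+h]-\dGt[h]\bigr\}=8\pi(\tilde T+T_C)+\O(\e^5),
\end{equation}
where
\begin{equation}\label{eq:TC}
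 \tilde T^{\alpha\beta}=\e m\,\tilde u^\alpha\tilde u^\beta\tilde\delta_\gamma,
 \qquad
 T_C^{\alpha\beta}=\e^3m^3\left(\frac{241}{90}\,
 \tilde\cE^{\alpha\beta}\tilde\delta_\gamma
 -\frac1{15}\,\tilde g^{\alpha\beta}\tilde\Box\tilde\delta_\gamma\right).
\end{equation}
In Eq.~\eqref{eq:fourth}, the self-field is in the Lorenz gauge of $\tilde g$,
and $\mathrm{Pf}$ uses the distance measured in $\tilde g$. Thus Detweiler's
tensor $\tilde T$ survives through fourth order, with one correction.

Our third result holds in the usual Lorenz gauge, with the background distance:
\begin{equation}\label{eq:third}
 \dG[H]=8\pi(T_L+T_C)-\Pf N+\O(\e^4).
\end{equation}
The term $T_L$, given in closed form in Eq.~\eqref{eq:TL}, extends
$\tilde T-T_Q$ to all orders in $h^\R$. Given the trajectory, the third-order
source in Eq.~\eqref{eq:third} is built from $h^{(1)}$ and $h^{(2)}$ alone.

Lastly, we show that the sources in Eq.~\eqref{eq:allorders} give the
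small-$\e$ expansion of the exact source of a smooth body, up to terms that
have no field off $\gamma$. That statement concerns actual one-parameter
families. All our other expansions in $\e$ are formal power series.

\subsection{Outline}

Section~\ref{sec:local} collects the local tools. We derive
Eq.~\eqref{eq:allorders} in Sec.~\ref{sec:all} and Eq.~\eqref{eq:fourth} in
Sec.~\ref{sec:mass}. Section~\ref{sec:apps} contains the Lorenz-gauge equation
and the smooth limit. The two coefficients in $T_C$ are calculated in the
Appendix.

\section{Local expansions in Fermi-Walker coordinates}\label{sec:local}

We work near a compact segment of a timelike curve $\gamma$, in Fermi-Walker
coordinates $(\tau,x^i)$. We set $\rho=|x|$, $n^i=x^i/\rho$, and
$L=\ln(\rho/\rho_0)$, where $\rho_0$ is an arbitrary fixed length.

\subsection{Singular fields and their parity}

Let $\cA$ be the set of tensor fields that are smooth off $\gamma$ and whose
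components have termwise differentiable asymptotic expansions
\begin{equation}
 f\sim\sum_{p\geq p_0}\sum_{k=0}^{k_p}\rho^pL^kf_{pk}(\tau,n^i),
\end{equation}
with integer $p$ and smooth $f_{pk}$. We call $p$ the \emph{degree} of a term.
Matched expansions yield $h^{(n)}\in\cA$ with degree $\geq-n$~\cite{Pound12},
and we allow any gauge in which this holds. A field whose expansion vanishes is
called \emph{flat}; such a field is smooth across $\gamma$. We write $\simeq$
for equality up to flat terms.

We say $f\in\cA_\pm$ if $f_{pk}(\tau,-n^i)=\pm(-1)^pf_{pk}(\tau,n^i)$ for all
$p$ and $k$. This is the alternating parity used at second order in
Ref.~\cite{MPU}. The sign is the one acquired under
$(\rho,n^i)\to(-\rho,-n^i)$ at fixed $L$, which leaves $x^i$ unchanged. Hence
smooth fields lie in $\cA_+$, $1/\rho$ lies in $\cA_-$, signs multiply in
products, and derivatives preserve the sign. If $\tilde\rho$ is the distance
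from $\gamma$ in another smooth metric, then $\tilde\rho^2$ is smooth and
$\tilde\rho/\rho$ is a positive element of $\cA_+$. The classes $\cA_\pm$ are
therefore the same for both metrics.

\subsection{Finite parts}

For $f\in\cA$, the partie finie~\cite{BF} acts on a test field as
\begin{equation}\label{eq:Pf}
 \langle\varphi,\Pf f\rangle\coloneqq\FP_{B=0}\int(\rho/\rho_0)^B\varphi f\,dV
 =\fp_{s\to0}\int_{\rho>s}\varphi f\,dV .
\end{equation}
Here $\FP$ is the constant term in the Laurent series in $B$, and $\fp$ is the
constant term in the expansion in powers of $s$ and $\ln(s/\rho_0)$. The two
forms agree because $\FP_{B=0}\int_0^s(\rho/\rho_0)^B\rho^pL^kd\rho$ never has
a constant term. The second form is a cutoff supplemented by counterterms, so
each of our equations can be read in either of the ways used in
Ref.~\cite{MPU}.

The operation $\mathrm{Pf}$ commutes with multiplication by smooth fields. For
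derivatives, the divergence theorem gives
\begin{equation}\label{eq:comm}
 \langle\varphi,\nabla_\alpha\Pf f^\alpha-\Pf\nabla_\alpha f^\alpha\rangle
 =\fp_{s\to0}\oint_{\rho=s}\varphi f^\alpha dS_\alpha,
 \qquad dS_\alpha=s^2\sqrt{-g}\,\partial_\alpha\rho\,d\tau\,d\Omega .
\end{equation}
Our surface element points away from $\gamma$. Only finitely many Taylor
coefficients of $\varphi$ contribute to the right-hand side. It is therefore a
\emph{contact term}, by which we mean a finite sum of spatial derivatives of
$\delta^3(x)$ with coefficients smooth in $\tau$.

If $f^\alpha\in\cA_+$, the coefficient of $s^{-2}$ in $\sqrt{-g}\,\varphi f^i$
is even on the sphere, and its integral against $n_i$ vanishes. Consequently,
\begin{equation}\label{eq:even}
 \nabla\,\Pf f=\Pf\nabla f\qquad\text{for }f\in\cA_+ .
\end{equation}
We define $\cD_+=\Pf\cA_+$, $\cD_-=\Pf\cA_-+\{\text{contact terms}\}$, and
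$\cD=\cD_++\cD_-$. Differential operators with smooth coefficients preserve
each of these spaces. We assign degree $-3-\ell$ to an $\ell$th derivative of
$\delta^3(x)$.

\subsection{Local solutions of the linearized equation}\label{sec:solve}

With a bar denoting trace reversal and
$Z_\alpha[H]\coloneqq\nabla^\beta\bar H_{\alpha\beta}$, we have
\begin{equation}\label{eq:split}
 \dG_{\alpha\beta}[H]=E_{\alpha\beta}[\bar H]+\nabla_{(\alpha}Z_{\beta)}
 -\tfrac12g_{\alpha\beta}\nabla_\mu Z^\mu,\qquad
 E_{\alpha\beta}[\bar H]\coloneqq-\tfrac12\bigl(\Box\bar H_{\alpha\beta}
 +2R_\alpha{}^\mu{}_\beta{}^\nu\bar H_{\mu\nu}\bigr).
\end{equation}
In vacuum, $\nabla^\beta E_{\alpha\beta}[\bar H]=-\frac12\Box Z_\alpha$ and
$Z[\Lie_\xi g]=\Box\xi$. Let $P$ be either $\Box$ or $-2E$. We need three
facts, which also hold if the Ricci tensor is merely flat.
\begin{enumerate}
\item[(S1)] For every $S\in\cD$ there is an $H\in\cD$ with $PH\simeq S$.
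\item[(S2)] If a distribution $H$ is smooth off $\gamma$ and $PH$ is smooth,
then $H$ is smooth.
\item[(S3)] If $S\in\cD$ is symmetric and
$\nabla_\beta S^{\alpha\beta}\simeq0$, there is an $H\in\cD$ with
$\dG[H]\simeq S$ and $Z[H]\simeq0$.
\end{enumerate}
In (S1) and (S3), $H$ can be taken in $\cD_\pm$ whenever $S\in\cD_\pm$.

Fact (S1) is the usual local recursion~\cite{Pound12}, with contact terms
included. Write $P=\Delta+P'$, where the flat Laplacian $\Delta$ lowers the
degree by two and $P'$ lowers it by at most one. It suffices to invert $\Delta$
at each degree. With $D^2$ the Laplacian on the unit sphere,
\begin{equation}
 \Delta\bigl[\rho^{p+2}w(L,n^i)\bigr]
 =\rho^p\bigl[(p+2+\partial_L)(p+3+\partial_L)+D^2\bigr]w .
\end{equation}
On polynomials in $L$, the bracket is invertible except on the spherical
harmonics with $\ell(\ell+1)=(p+2)(p+3)$. There it equals
$\partial_L(2p+5+\partial_L)$, which is onto, and we choose the solution that
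vanishes at $L=0$. Contact terms, whether present in $S$ or generated by
$\Delta\,\mathrm{Pf}$, are removed with derivatives of $1/\rho$. Each step
respects the sign $\pm$. Summing the resulting series asymptotically, by
Borel's lemma, gives $H$.

Fact (S2) follows from the propagation of singularities~\cite{DH}: if $PH$ is
smooth, every singular point of $H$ lies on a null geodesic consisting of
singular points. No null geodesic is contained in $\gamma$.

For (S3), first solve $E[\bar H]\simeq S$. Then $\Box Z\simeq0$, so $Z$ is
smooth by (S2). If $S\in\cD_-$ we are done, since a smooth element of $\cD_-$
is flat. In general, the leading Taylor term $Z^{[j]}_\alpha$, of degree $j$,
is a harmonic polynomial in $x^i$. Each $\partial_i$ maps the harmonic
polynomials of degree $j+1$ onto those of degree $j$. We can therefore solve
$\partial^i\bar k_{\alpha i}=-Z^{[j]}_\alpha$ with harmonic components
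$\bar k_{\tau1}$, $\bar k_{11}$, $\bar k_{22}$, and $\bar k_{33}$. The
recursion completes $\bar k$ to a smooth solution of $E[\bar k]\simeq0$, and
adding it to $\bar H$ raises the degree of $Z$. Repeating this step and summing
makes $Z$ flat. Equation~\eqref{eq:split} then gives (S3).

\section{Distributional source for the $n$th-order Einstein equation}
\label{sec:all}

In this section $\gamma$ is independent of $\e$. We fix $n$, assume that
Eq.~\eqref{eq:off} holds at lower orders, and drop the label $(n)$. Then
$N\in\cA$, and the Bianchi identity gives $\nabla_\beta N^{\alpha\beta}=0$ off
$\gamma$.

\subsection{Flux term}

By Eq.~\eqref{eq:comm}, the divergence of $\Pf N$ acts on a test vector as
\begin{equation}\label{eq:flux}
 \langle X_\alpha,\nabla_\beta\Pf N^{\alpha\beta}\rangle=\cF(X)
 \coloneqq\fp_{s\to0}\oint_{\rho=s}X_\alpha N^{\alpha\beta}dS_\beta .
\end{equation}
Since $N$ has degree $\geq-n-2$, the flux $\cF(X)$ involves up to $n$ spatial
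derivatives of $X$ on $\gamma$. We now cancel all of it except a force and a
torque. To do so, we adapt the device that Dixon used to reduce a body's
multipole moments~\cite{Dixon}.

Any vector field, with $\varphi_{\alpha\beta}=\nabla_{(\alpha}X_{\beta)}$ and
$\omega_{\alpha\beta}=\nabla_{[\alpha}X_{\beta]}$, obeys
\begin{equation}\label{eq:ddX}
 \nabla_\beta\nabla_\gamma X_\alpha=R_{\alpha\gamma\beta\delta}X^\delta
 +\nabla_\beta\varphi_{\gamma\alpha}+\nabla_\gamma\varphi_{\beta\alpha}
 -\nabla_\alpha\varphi_{\beta\gamma}.
\end{equation}
Consider the radial geodesic $\lambda\mapsto(\tau,\lambda x^i)$, with tangent
$v^\alpha$. For an \emph{arbitrary} symmetric test field $\varphi$, define
$Y[\varphi]$ at $(\tau,x^i)$ as the value at $\lambda=1$ of the solution to
\begin{equation}\label{eq:Y}
 \frac{D^2Y_\alpha}{d\lambda^2}
 -R_{\alpha\gamma\beta\delta}v^\gamma v^\beta Y^\delta
 =v^\beta v^\gamma\bigl(2\nabla_\beta\varphi_{\gamma\alpha}
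 -\nabla_\alpha\varphi_{\beta\gamma}\bigr),\qquad
 Y_\alpha(0)=0,\quad\frac{DY_\alpha}{d\lambda}(0)=v^\beta\varphi_{\beta\alpha}.
\end{equation}
This is a linear equation depending smoothly on $(\tau,x^i)$, so $Y[\varphi]$
is smooth near $\gamma$. If $\varphi=\O(\rho^j)$, then
$Y[\varphi]=\O(\rho^{j+1})$. Our distributional source is
\begin{equation}\label{eq:Nhat}
 \langle\varphi,\widehat N\rangle\coloneqq
 \langle\varphi,\Pf N\rangle+\cF\bigl(Y[\varphi]\bigr).
\end{equation}
The added term is a contact term with at most $n-1$ spatial derivatives. It is
computed from $N$ alone, with no knowledge of the $n$th-order field.

Now take $\varphi_{\alpha\beta}=\nabla_{(\alpha}X_{\beta)}$. By
Eq.~\eqref{eq:ddX}, the difference $\Xi=X-Y[\varphi]$ solves the homogeneous
version of Eq.~\eqref{eq:Y}, with initial value $X_\alpha|_\gamma$ and initial
derivative $v^\beta\omega_{\beta\alpha}|_\gamma$. On each slice of constant
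$\tau$, it depends linearly on these ten numbers. Hence
\begin{equation}\label{eq:Bianchi}
 \langle X_\alpha,\nabla_\beta\widehat N^{\alpha\beta}\rangle
 =\cF(X)-\cF(Y[\varphi])=\cF(\Xi)
 \eqqcolon8\pi\int_\gamma\bigl(F^\alpha X_\alpha
 +\tfrac12M^{\alpha\beta}\omega_{\alpha\beta}\bigr)d\tau .
\end{equation}
This is the $n$th-order distributional Bianchi identity. It defines a force
$F^\alpha$ and an antisymmetric torque $M^{\alpha\beta}$ as fluxes of $N$.

\subsection{Equations of motion and stress-energy conservation}

By a \emph{skeleton} we mean a symmetric contact term $T^{\alpha\beta}$. Since
$\nabla_\beta\dG^{\alpha\beta}[H]=0$ for every distribution $H$,
Eq.~\eqref{eq:allorders} requires
\begin{equation}\label{eq:adm}
 8\pi\nabla_\beta T^{\alpha\beta}=\nabla_\beta\widehat N^{\alpha\beta}.
\end{equation}
We call such skeletons \emph{admissible}. To find them, consider the
pole-dipole skeleton
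\begin{equation}
 \langle\varphi,T_{p,S}\rangle=\int_\gamma\bigl(p^\alpha u^\beta
 \varphi_{\alpha\beta}+S^{\gamma\alpha}u^\beta\nabla_\gamma
 \varphi_{\alpha\beta}\bigr)d\tau,
\end{equation}
with $S^{\gamma\alpha}$ antisymmetric. For
$\varphi_{\alpha\beta}=\nabla_{(\alpha}X_{\beta)}$ we have
$u^\beta\varphi_{\alpha\beta}=DX_\alpha/d\tau-u^\beta\omega_{\beta\alpha}$, and
Eq.~\eqref{eq:ddX} gives
\begin{equation}
 2S^{\gamma\alpha}u^\beta\nabla_\gamma\varphi_{\alpha\beta}
 =S^{\gamma\alpha}\Bigl(\frac{D\omega_{\gamma\alpha}}{d\tau}
 -R_{\alpha\gamma\beta\delta}u^\beta X^\delta\Bigr).
\end{equation}
Integrating by parts in $\tau$ and comparing with Eq.~\eqref{eq:Bianchi}, we
find that $T_{p,S}$ is admissible if
\begin{equation}\label{eq:MPD}
 \frac{Dp^\alpha}{d\tau}+\frac12R^\alpha{}_{\beta\gamma\delta}u^\beta
 S^{\gamma\delta}=F^\alpha,\qquad
 \frac{DS^{\alpha\beta}}{d\tau}-2p^{[\alpha}u^{\beta]}=M^{\alpha\beta}.
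\end{equation}
These are the Mathisson-Papapetrou-Dixon equations with a known force and
torque. They are linear along the fixed curve $\gamma$, so they always have
solutions. The mass dipole $S^{\alpha\beta}u_\beta$ records the body's
displacement from $\gamma$.

Two admissible skeletons differ by a conserved one. The general admissible
skeleton is therefore
\begin{equation}\label{eq:general}
 T=T_{p,S}+T_0,\qquad\nabla_\beta T_0^{\alpha\beta}=0 .
\end{equation}
The free part $T_0$ is an ordinary test-body skeleton, and it carries the
body's own multipole moments. We call a skeleton \emph{trivial} if it equals
$\dG[K]/8\pi$ for a contact term $K$, since it then produces no field off
$\gamma$.

\subsection{Equivalence with matched expansions}\label{sec:equiv}

We can now state precisely the equivalence of Eqs.~\eqref{eq:off}
and~\eqref{eq:allorders}.
\begin{enumerate}
\item[(i)] If $h\in\cA$ solves Eq.~\eqref{eq:off}, then $H=\Pf h$ solves
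Eq.~\eqref{eq:allorders} with a skeleton of the form~\eqref{eq:general}.
\item[(ii)] For every skeleton of that form, Eq.~\eqref{eq:allorders} has a
solution in $\cD$, up to a flat remainder. Moreover, any exact solution that is
smooth off $\gamma$ and has $Z[H]\in\cD$ (for example, $Z[H]=0$) belongs to
$\cD$. It therefore restricts to a solution of Eq.~\eqref{eq:off} in $\cA$.
\item[(iii)] Two solutions in $\cD$ have skeletons that differ trivially if and
only if, off $\gamma$, they differ by a smooth vacuum perturbation plus
$\Lie_\xi g$ with $\xi\in\cA$.
\end{enumerate}

For (i), Eqs.~\eqref{eq:comm} and~\eqref{eq:Nhat} show that
$\dG[\Pf h]+\widehat N$ is a contact term. We call it $8\pi T$. It satisfies
Eq.~\eqref{eq:adm}, so it has the form~\eqref{eq:general}.

For (ii), the source $8\pi T-\widehat N$ is conserved, and existence follows
from (S3). If $H$ is an exact solution with $Z[H]\in\cD$, then
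$E[\bar H]\in\cD$ by Eq.~\eqref{eq:split}. By (S1) and (S2), $H$ differs from
an element of $\cD$ by a smooth field.

For (iii), suppose that the skeletons of $H$ and $H'$ differ by $\dG[K]/8\pi$.
Then $\dG$ annihilates $k=H-H'-K$. Use (S1) to choose $\xi\in\cD$ with
$\Box\xi\simeq Z[k]$. Equation~\eqref{eq:split} and (S2) show that
$k-\Lie_\xi g$ is smooth. Conversely, suppose that $H-H'=k_0+\Lie_\xi g$ off
$\gamma$, with $k_0$ a smooth vacuum perturbation. Then
$K=H-H'-k_0-\Lie_{\Pf\xi}\,g$ is a contact term, and the skeletons differ by
$\dG[K]/8\pi$.

In particular, (S2) implies that two Lorenz-gauge solutions with the same
skeleton differ only by a smooth vacuum perturbation. This is the same freedom
that initial and boundary conditions fix in a puncture scheme.

\section{A point mass through fourth order}\label{sec:mass}

To identify the skeleton of a simple body, we expand in the mass about the
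effective metric, keeping the regular field exact.

\subsection{The self-field}

Let $\tilde g$ be a smooth metric, vacuum up to flat terms, in which $\gamma$
is a geodesic. In this subsection and the next, all geometric quantities refer
to $\tilde g$, and we omit the tildes. Define $N_k$ by
\begin{equation}
 G\Bigl[g+\sum_{k\geq1}m^kh_k\Bigr]=\sum_{k\geq1}m^k\bigl(\dG[h_k]+N_k\bigr)
\end{equation}
up to flat terms. We claim that for $k\leq4$ there are distributions $H_k$ of
degree $\geq-k$, equal to $h_k$ off $\gamma$, such that
\begin{equation}\label{eq:Hk}
 \dG[H_k]\simeq8\pi T_k-\Pf N_k,\qquad Z[H_k]\simeq0 .
\end{equation}
They lie in $\cD_-$ for odd $k$ and in $\cD_+$ for even $k$, and the skeletons
are
\begin{equation}\label{eq:Tk}
 T_1^{\alpha\beta}=u^\alpha u^\beta\delta_\gamma,\qquad T_2=T_4=0,\qquad
 T_3^{\alpha\beta}=\frac{241}{90}\,\cE^{\alpha\beta}\delta_\gamma
 -\frac1{15}\,g^{\alpha\beta}\Box\delta_\gamma .
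\end{equation}

We argue by induction on $k$. The source $N_k$ has degree $\geq-k-2$ and sign
$(-1)^k$, and it is conserved off $\gamma$ up to flat terms. By (S3), it is
enough to show that the right-hand side of Eq.~\eqref{eq:Hk} is conserved on
$\gamma$ as well. For $k=1$ we have $N_1=0$, and conservation is the geodesic
equation. The solution is the familiar singular field,
\begin{equation}\label{eq:h1}
 h_{1\,\alpha\beta}=\frac{2(g_{\alpha\beta}+2u_\alpha u_\beta)}{\rho}
 +\O(\rho^0).
\end{equation}
For $k=2$ and $k=4$, conservation follows from Eq.~\eqref{eq:even}. Only $k=3$
requires work.

\subsection{The cubic term}\label{sec:cubic}

Let $\cF_3$ be the flux~\eqref{eq:flux} of $N_3$. We must show that
\begin{equation}\label{eq:need}
 -\cF_3(X)=8\pi\langle\nabla_\alpha X_\beta,T_3^{\alpha\beta}\rangle .
\end{equation}

Say that a polynomial in the curvature and its derivatives on $\gamma$ has
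\emph{weight} $w$ if its dimension is $(\text{length})^{-w}$. The Taylor
coefficients of the metric at degree $w$ have weight $w$, and the recursion in
(S1) commutes with rotations and reflections of $x^i$. The terms of degree
$w-k$ that it produces in $h_1$ and $h_2$ are thus $O(3)$-covariant expressions
of weight $w$.

On a geodesic in vacuum there are no tensors of weight one. At weights two and
three there are only the electric and magnetic tidal moments $\cE_{ij}$,
$\mathcal B_{ij}$, their $\tau$ derivatives, and $\cE_{ijk}$,
$\mathcal B_{ijk}$~\cite{PM}. All are symmetric and trace-free, with rank at
least two. There is therefore no scalar or vector of weight one, two, or three.

For $k=2$, the recursion produces a smooth $Z$ whose value on $\gamma$ has
weight three, so that value vanishes. The correction made in (S3) then starts
at degree two and leaves the terms of weight $w\leq3$ unchanged. As a result,
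$h_2$ has no logarithm-free term proportional to $1$ or $x^i$. This is also the
convention for the $m^2$ part of the singular field in Ref.~\cite{PM}, with
$\rho_0$ as the scale in the logarithm.

For $w\leq3$, the term of degree $w-5$ in $N_3$ has weight $w$. In the flux it
multiplies $3-w$ spatial derivatives of $X$, and terms of higher degree do not
contribute. At $w=0$, the only invariant is $\Delta\partial_iX^i$. At $w=2$, it
is $\cE_{ij}\partial^iX^j$, since the analogous term with $\mathcal B_{ij}$ is
odd under reflections. There are none at $w=1$ or $w=3$. Hence
\begin{equation}\label{eq:F3}
 -\cF_3(X)=8\pi\int_\gamma\bigl(c_1\Delta\partial_iX^i
 +c_2\,\cE_{ij}\partial^iX^j\bigr)d\tau,
\end{equation}
where $c_1$ and $c_2$ do not depend on the spacetime. In the Appendix we
evaluate them using a tidally perturbed Schwarzschild metric, with the result
\begin{equation}\label{eq:c}
 c_1=-\frac1{15},\qquad c_2=\frac{233}{90}.
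\end{equation}

It remains to write Eq.~\eqref{eq:F3} covariantly. On $\gamma$, the operator
$\Box$ acts on scalars as $\Delta-\partial_\tau^2$. We also have
$\nabla_\alpha X^\alpha=\partial_\alpha X^\alpha
+X^\alpha\partial_\alpha\ln\sqrt{-g}$ and
$\ln\sqrt{-g}=\frac13\cE_{ij}x^ix^j+\O(\rho^3)$. Total $\tau$ derivatives
integrate to zero, and terms with $X$ undifferentiated would need a scalar or
vector of weight three. Therefore
\begin{equation}
 \langle\nabla_\alpha X_\beta,g^{\alpha\beta}\Box\delta_\gamma\rangle
 =\int_\gamma\Box\nabla_\alpha X^\alpha d\tau
 =\int_\gamma\Bigl(\Delta\partial_iX^i
 +\frac43\cE_{ij}\partial^iX^j\Bigr)d\tau .
\end{equation}
Equation~\eqref{eq:need} now holds with
$T_3=c_1g\,\Box\delta_\gamma+(c_2-\frac43c_1)\cE\delta_\gamma$, which is the
tensor in Eq.~\eqref{eq:Tk}. This completes the induction.

Because $c_1\neq0$, the distribution $\Pf N_3$ is not conserved even in flat
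spacetime. If $T_3$ were omitted, Eq.~\eqref{eq:Hk} would have no solution for
$k=3$.

\subsection{The field equation}\label{sec:fourth}

We now restore the tildes and consider the metrics
\begin{equation}\label{eq:family}
 g+h=\tilde g+\sum_{k=1}^4(\e m)^kh_k+\O(\e^5),\qquad
 \tilde g=g+\sum_{n\geq1}\e^nh^{\R(n)} .
\end{equation}
The $h_k$ are built from $\tilde g$ and one of its geodesics $\gamma$, which
now depends on $\e$. Finite parts are centered on this worldline, and flat
remainders are included in $\tilde g$.

This family describes a general nonspinning, spherical body, in the following
sense. Suppose that a solution of Eq.~\eqref{eq:off} is gauge equivalent to a
member of the family through order $\e^{n-1}$, with $n\leq4$. Their difference
at order $\e^n$ solves the linearized vacuum equation off the worldline, so by
(i) it has a conserved skeleton. A monopole in that skeleton can be absorbed
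into $m$, and a mass dipole into the initial data for $\gamma$. What remains,
modulo trivial skeletons, is the $n$th-order contribution to the spin and
higher moments. As is usual in matched expansions, we \emph{define} a
nonspinning, spherical body by setting these free moments to zero. (A tidally
induced quadrupole scales as $m^5$ and does not conflict with this choice.)

By (iii), the difference is then a gauge transformation plus a smooth vacuum
field. We add the smooth field to $h^{\R(n)}$, use (S3) and (S2) to keep
$\tilde g$ smooth and vacuum at higher orders, and solve the geodesic equation
again. This alters the self-field only at order $\e^{n+1}$. The agreement
therefore extends through order $\e^n$, and by induction through order $\e^4$.

For a solution of the form~\eqref{eq:family}, set
\begin{equation}\label{eq:H}
 H=h^\R+\sum_{k=1}^4(\e m)^kH_k .
\end{equation}
Since $N_k\simeq-\dGt[h_k]$ off $\gamma$, Eq.~\eqref{eq:Hk} gives
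$\dGt[H_k]-\Pf\dGt[h_k]=8\pi T_k$. There is no flat remainder, because both
sides are supported on $\gamma$. The same combination vanishes for the smooth
field $h^\R$. Summing over $k$ and using $G[g+h]=\O(\e^5)$ off $\gamma$, we
obtain Eq.~\eqref{eq:fourth}.

To see how that equation is solved in practice, put $Q\coloneqq\dGt-\dG$ and
rewrite it as
\begin{equation}\label{eq:recursive}
 \dG[H]=8\pi(\tilde T+T_C)-\Pf N-\bigl(Q[H]-\Pf Q[h]\bigr)+\O(\e^5).
\end{equation}
Since $Q=\O(\e)$, the right-hand side at each order involves only fields of
lower order. The gauge condition is that $Z[H]$, computed with $\tilde g$, be
smooth. By (S2), these equations fix each order of $H$ up to a smooth field, so
they reproduce the matched solution. At second order, the last term in
Eq.~\eqref{eq:recursive} is the delta-function part of
$2\delta^2G[h^{\R(1)},h^{(1)}]$, which is the term $8\pi T_Q$ of
Eq.~\eqref{eq:MPU}.

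\section{Applications}\label{sec:apps}

\subsection{Third-order equation in the Lorenz gauge}

Most self-force calculations use the Lorenz gauge and the distance defined by
the background, so we now return to those and derive Eq.~\eqref{eq:third}.
Since $N=-\dG[h]$ off $\gamma$, the task is to evaluate
\begin{equation}
 \cC[H]\coloneqq\dG[H]-\Pf\dG[h].
\end{equation}
This contact term vanishes in three cases: on $\cD_+$, by Eq.~\eqref{eq:even};
on fields of degree $\geq0$, because contact terms have degree $\leq-3$; and on
$\Lie_\xi g$ with $\xi\in\cD$.

Apply $\cC$ to Eq.~\eqref{eq:H}. The fields $h^\R$ and $H_2$ give nothing. In
the $H_3$ term we can set $\tilde g=g$ at this order, and it gives $8\pi T_C$.
In $H_1$, only the leading term of Eq.~\eqref{eq:h1} contributes. In background
Fermi-Walker coordinates, that term is $2e_{\alpha\beta}/\tilde\rho$, where
\begin{equation}
 e_{\alpha\beta}=\tilde g_{\alpha\beta}+2\tilde u_\alpha\tilde u_\beta,\qquad
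 \tilde\rho^2=\tilde P_{ij}x^ix^j,\qquad
 \tilde P_{ij}=\tilde g_{ij}+\tilde u_i\tilde u_j
 \eqqcolon\delta_{ij}+\sigma_{ij}.
\end{equation}
All tensors here are evaluated on $\gamma$, with
$\tilde u_\alpha=\tilde g_{\alpha\beta}\tilde u^\beta$.

Using $\tilde\delta_\gamma=\delta^3(x)/\sqrt{\det\tilde P}$,
Eq.~\eqref{eq:comm} gives
\begin{equation}
 \partial_\mu\partial_\nu\frac1{\tilde\rho}
 -\Pf\partial_\mu\partial_\nu\frac1{\tilde\rho}
 =-4\pi\Lambda_{\mu\nu}\tilde\delta_\gamma,\qquad
 \Lambda_{ij}=\sqrt{\det\tilde P}\oint
 \frac{n_i\tilde P_{jk}n^k}{(\tilde P_{lm}n^ln^m)^{3/2}}\frac{d\Omega}{4\pi},
 \qquad\Lambda_{\tau\mu}=0 .
\end{equation}
The symmetric tensor $\Lambda$ is the analog of the depolarization tensor of an
ellipsoid in electrostatics. In matrix notation, its expansion is
\begin{equation}
 \Lambda=\frac{\mathbf 1}{3}
 +\frac{2\sigma+(\operatorname{tr}\sigma)\mathbf 1}{15}
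 +\frac{4(\operatorname{tr}\sigma)\sigma-6\sigma^2
 +[(\operatorname{tr}\sigma)^2-5\operatorname{tr}(\sigma^2)]\mathbf 1}{105}
 +\O(\sigma^3).
\end{equation}
Only the second-derivative terms in $\dG$ contribute to $\cC[H_1]$. They are
\begin{equation}
 \tfrac12\bigl[2\partial^\mu\partial_{(\alpha}h_{\beta)\mu}
 -\partial^\mu\partial_\mu h_{\alpha\beta}
 -\partial_\alpha\partial_\beta h^\mu{}_\mu
 -g_{\alpha\beta}(\partial^\mu\partial^\nu h_{\mu\nu}
 -\partial^\mu\partial_\mu h^\nu{}_\nu)\bigr].
\end{equation}
Substituting, we find $\cC[\e mH_1]=8\pi T_L$, with
\begin{equation}\label{eq:TL}
 T_L^{\alpha\beta}=\frac{\e m}{2}\Bigl[\Lambda^\mu{}_\mu e^{\alpha\beta}
 +e^\mu{}_\mu\Lambda^{\alpha\beta}-2\Lambda^{\mu(\alpha}e^{\beta)}{}_\mu
 +g^{\alpha\beta}\bigl(\Lambda^{\mu\nu}e_{\mu\nu}
 -\Lambda^\mu{}_\mu e^\nu{}_\nu\bigr)\Bigr]\tilde\delta_\gamma .
\end{equation}
Indices on $e$ and $\Lambda$ are raised with the background metric. The formula
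is exact in $h^\R$.

This establishes Eq.~\eqref{eq:third} in the gauge of Sec.~\ref{sec:mass}. We
must still transform to the background Lorenz gauge. The singular part of
$Z[H]$ begins at order $\e^2$, with a term $Z_{(2)}\in\cD_-$ of degree
$\geq-2$. Use (S1) to solve $\Box\xi\simeq-Z_{(2)}$, with $\xi\in\cD_-$ of
degree $\geq0$. The transformation generated by $\e^2\xi$ changes $h$ by
\begin{equation}
 \e^2\Lie_\xi g+\e^3\Lie_\xi h^{\R(1)}+\e^3m\Lie_\xi h_1+\O(\e^4).
\end{equation}
The first term is pure gauge. The second is the pure-gauge field
$2\nabla_{(\alpha}(h^{\R(1)}_{\beta)\gamma}\xi^\gamma)$ plus terms of degree
$\geq0$. The third lies in $\cA_+$. None of them contributes to $\cC$.

The remaining singular part of $Z$, at order $\e^3$, is removed by a linear
gauge transformation with generator in $\cD$, which also leaves $\cC$
unchanged. The smooth part is removed by a smooth diffeomorphism, which moves
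$\tilde g$ and $\gamma$ together and preserves the form~\eqref{eq:family}. This
proves Eq.~\eqref{eq:third}.

As a check, expanding Eq.~\eqref{eq:TL} to first order in $h^\R$ gives
\begin{equation}
 T_L^{\tau\tau}=\e m\Bigl(1+\frac{h^\R_{kk}}6\Bigr)\delta^3,\qquad
 T_L^{\tau i}=\frac{\e m}{3}h^\R_{\tau i}\,\delta^3,\qquad
 T_L^{ij}=\frac{\e m}{6}\bigl[h^\R_{ij}
 -\delta_{ij}(h^\R_{kk}+2h^\R_{\tau\tau})\bigr]\delta^3 .
\end{equation}
These are the components of $\tilde T-T_Q$ in Ref.~\cite{MPU}.
Equation~\eqref{eq:third} thus reduces to Eq.~\eqref{eq:MPU} at second order,
and its lower-order fields are the standard ones.

Two features simplify its use. First,
$g^{\alpha\beta}\Box\delta_\gamma=-2E^{\alpha\beta}[g\delta_\gamma]$, so this
part of $T_C$ changes the solution of the gauge-fixed equation only on
$\gamma$. The field off $\gamma$ can be computed from
\begin{equation}
 E^{\alpha\beta}[\bar H]=8\pi\Bigl(T_L^{\alpha\beta}
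 +\frac{241}{90}\e^3m^3\cE^{\alpha\beta}\delta_\gamma\Bigr)
 -\Pf N^{\alpha\beta}+\O(\e^4).
\end{equation}
Second, $T_L$ requires only the values of $h^{\R(1)}$ and $h^{\R(2)}$ on
$\gamma$. These are the angular averages of the $\rho^0L^0$ terms in the full
fields $h^{(1)}$ and $h^{(2)}$. Indeed, such terms are odd for fields in
$\cA_-$, and they average to zero in $h_2$ by the convention of
Sec.~\ref{sec:cubic}. The same $\rho_0$ must be used in this average and in
$\Pf N$.

\subsection{Limits of smooth bodies}

Now let $g+h_\e$ be a family of smooth metrics with $G[g+h_\e]=8\pi T_\e$,
describing a body that shrinks onto a fixed curve $\gamma$. Its exact total
source is
\begin{equation}
 S_\e\coloneqq8\pi T_\e-\bigl(G[g+h_\e]-\dG[h_\e]\bigr)=\dG[h_\e].
\end{equation}
Fix $n\geq2$, and let $h^{(1)},\dots,h^{(n)}$ be solutions of
Eq.~\eqref{eq:off} as above. We assume that the family has this outer
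expansion, in the sense that on compact sets, for some $C$ and $k$,
\begin{equation}\label{eq:bounds}
 |h_\e|\leq C|\ln\e|^k\quad(\rho\leq\e),\qquad
 \Bigl|h_\e-\sum_{j=1}^n\e^jh^{(j)}\Bigr|
 \leq C\Bigl(\frac\e\rho\Bigr)^{n+1}|\ln\e|^k\quad(\rho\geq\e).
\end{equation}
We claim that there are contact terms $K_\e$ such that, as distributions,
\begin{equation}\label{eq:limit}
 S_\e=\sum_{j=1}^n\e^j\bigl(8\pi T^{(j)}-\widehat N^{(j)}\bigr)
 +\dG[K_\e]+o(\e^n),
\end{equation}
where $T^{(j)}$ is the skeleton of $\Pf h^{(j)}$. For $n=2$ we can take
$K_\e=0$.

The proof is a version of the moment expansion of distributions~\cite{EK}. Put
$r_\e=h_\e-\sum_{j=1}^n\e^j\,\Pf h^{(j)}$. For a test field $\varphi$, let
$\Pi\varphi$ be its Taylor polynomial in $x^i$ of degree $n-3$, multiplied by a
fixed cutoff equal to one near $\gamma$. For $n=2$, set $\Pi\varphi=0$. Then
$\langle\varphi,K_\e\rangle\coloneqq\langle\Pi\varphi,r_\e\rangle$ defines a
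contact term.

The remainder $\varphi-\Pi\varphi$ is $\O(\rho^{n-2})$, so its pairing with
$r_\e$ is a convergent integral. By Eq.~\eqref{eq:bounds}, after increasing $k$
if necessary,
\begin{equation}
 |\langle\varphi,r_\e-K_\e\rangle|\leq
 C'\int_0^\e\Bigl(\frac\e\rho\Bigr)^n|\ln\rho|^k\rho^nd\rho
 +C'|\ln\e|^k\int_\e^1\Bigl(\frac\e\rho\Bigr)^{n+1}\rho^nd\rho
 =\O\bigl(\e^{n+1}|\ln\e|^{k+1}\bigr).
\end{equation}
Replacing $\varphi$ with $\dG[\varphi]$ and using (i) gives
Eq.~\eqref{eq:limit}.

The term $\dG[K_\e]$ is a trivial skeleton. For $n=2$ it is absent, so the
right-hand side of Eq.~\eqref{eq:MPU} is the coefficient of $\e^2$ in $S_\e$
for any family with the corresponding outer expansion. Note that this statement
concerns the sum of the matter and gravitational sources, not either one
separately.

\section{Conclusion}

The loss of integrability at third order does not obstruct a distributional
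description of a small body. Equation~\eqref{eq:allorders} provides one at
every order, with the same freedom at each step as for a test body. For a
nonspinning, spherical body, Eq.~\eqref{eq:fourth} makes the source explicit
through fourth order, and Eq.~\eqref{eq:third} gives its third-order form in
the usual Lorenz gauge. Parity accounts for the simplicity of these equations:
terms even in the self-field generate no delta functions.

Our results have limits. The explicit fourth-order equation uses the Lorenz
gauge of the effective metric. From fifth order on, the free skeleton in
Eq.~\eqref{eq:general} depends on the body's tidal response, and we have not
computed it. The smooth limit assumes a family obeying Eq.~\eqref{eq:bounds},
which we have not constructed. Our analysis is also local, so it does not
address large-distance divergences of retarded integrals.

Several extensions suggest themselves. A third-order Teukolsky source follows
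by applying the usual source operator to the right-hand side of
Eq.~\eqref{eq:third}. For terms in $\cA_-$, moving that operator inside
$\mathrm{Pf}$ can generate further contact terms, given by
Eq.~\eqref{eq:comm}. It would also be useful to decompose the third-order
source into modes, and to compare $T_C$ with the cubic counterterm of
dimensional regularization.

\appendix

\section{Third-order flux integrals}

Here we derive Eq.~\eqref{eq:c}. By Sec.~\ref{sec:cubic}, it is enough to work
to first order in a constant tidal field $\cE_{ij}$. Let $\Omega_{AB}$ and
$D_A$ be the metric and derivative on the unit sphere, and define
\begin{equation}
 q=\cE_{ij}n^in^j,\qquad q_A=D_Aq,\qquad q_{AB}=D_AD_Bq+3q\,\Omega_{AB}.
\end{equation}
These satisfy $D^Aq_A=-6q$ and $D^Bq_{AB}=-2q_A$. All the metrics below have
the form
\begin{equation}\label{eq:ansatz}
 ds^2=-(U+\alpha q)d\tau^2+(V+\beta q)d\rho^2+2\rho\mu\,q_Ad\rho\,d\theta^A
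 +\rho^2\bigl[(W+\kappa q)\Omega_{AB}+\chi q_{AB}\bigr]d\theta^Ad\theta^B,
\end{equation}
with coefficients depending on $\rho$. In Fermi coordinates, the background has
$U=V=W=1$, $\alpha=\rho^2$, $\beta=\mu=0$, and $\kappa=\chi=-\rho^2/6$.

\subsection{The metric through order $m^3$}

A mass $m$ in a static tidal field has the vacuum metric~\cite{RW,TP}
\begin{equation}
 ds^2=-f(1+fR^2q)d\tau^2+(f^{-1}-R^2q)dR^2
 +R^2\bigl[1-(R^2-2m^2)q\bigr]\Omega_{AB}d\Theta^Ad\Theta^B,
\end{equation}
to first order in $q=q(\Theta)$, where $f=1-2m/R$. Substitute
$R=r(\rho)+a(\rho)q$ and $\Theta^A=\theta^A+b(\rho)q^A$. With $f$ now equal to
$1-2m/r$, and primes denoting $d/d\rho$, the result has the
form~\eqref{eq:ansatz} with
\begin{gather}
 U=f,\qquad V=\frac{r'^2}{f},\qquad W=\frac{r^2}{\rho^2},\qquad
 \alpha=f^2r^2+\frac{2ma}{r^2},\qquad
 \beta=-r^2r'^2+\frac{2r'a'}{f}-\frac{2mr'^2a}{f^2r^2},\nonumber\\
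 \rho\mu=\frac{r'a}{f}+r^2b',\qquad
 \rho^2\kappa=-r^2(r^2-2m^2)+2ra-6r^2b,\qquad\rho^2\chi=2r^2b .\label{eq:pull}
\end{gather}

We choose $r$, $a$, and $b$ to put this metric in the Lorenz gauge through
order $m^2$. For a full metric $\mathsf g$, the gauge condition is
\begin{equation}
 (-g)^{-1/2}\partial_\beta\bigl(\sqrt{-g}\,g^{\beta\gamma}
 \mathsf g_{\gamma\alpha}\bigr)
 -\tfrac12g^{\mu\nu}\partial_\alpha\mathsf g_{\mu\nu}=0 .
\end{equation}
For Eq.~\eqref{eq:ansatz}, its parts proportional to $1$, $q$, and $q_A$ are
\begin{subequations}
\begin{align}
 \tfrac12(V-U)'-W'+\frac2\rho(V-W)&=0,\label{eq:L0}\\
 \tfrac12(\beta-\alpha)'-\kappa'+\frac{2\beta-2\kappa-6\mu}{\rho}
 +\tfrac23\rho V+\tfrac12\rho^2U'-\tfrac16(\rho^2W)'&=0,\label{eq:L1}\\
 \rho\mu'+3\mu-2\chi-\tfrac12(\alpha+\beta)+\tfrac16\rho^2W&=0.\label{eq:L2}
\end{align}
\end{subequations}
Let $y=m/\rho$, and take
\begin{equation}
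 r=\rho(1+y+2y^2),\qquad a=\rho^3\bigl(\tfrac16+a_1y+a_2y^2\bigr),\qquad
 b=\rho^2\bigl(-\tfrac1{12}+b_1y+b_2y^2\bigr).
\end{equation}
Here $a_1$ and $b_1$ are constants, while $a_2$ and $b_2$ are linear in $L$. A
dot will denote $d/dL$.

At $m=0$ this choice reproduces the background, and it satisfies
Eq.~\eqref{eq:L0} through order $y^2$. At order $y$, Eqs.~\eqref{eq:L1}
and~\eqref{eq:L2} become $10-2a_1+12b_1=0$ and $2+2a_1=0$, so $a_1=b_1=-1$.
Expanding Eq.~\eqref{eq:pull} then gives the following coefficients:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c@{\qquad}c@{\qquad}c@{\qquad}c}
 & y^0 & y^1 & y^2 & y^3\\\hline
 U & 1 & -2 & 2 & 2\\
 V & 1 & 2 & -2 & -10\\
 W & 1 & 2 & 5 & 4\\
 \alpha/\rho^2 & 1 & -\frac53 & \frac73 & 2a_2-\frac13\\
 \beta/\rho^2 & 0 & -\frac{13}3 & 2a_2+2\dot a_2-\frac{23}3
   & 2a_2+4\dot a_2+\frac{11}3\\
 \mu/\rho^2 & 0 & -2 & a_2+\dot b_2-\frac{29}6 & 2a_2+2\dot b_2-\frac{20}3\\
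 \kappa/\rho^2 & -\frac16 & \frac43 & 2a_2-6b_2+\frac76 & 2a_2-12b_2+4\\
 \chi/\rho^2 & -\frac16 & -\frac73 & 2b_2-\frac{29}6 & 4b_2-\frac{32}3
\end{array}
\end{equation}
At order $y^2$, Eqs.~\eqref{eq:L1} and~\eqref{eq:L2} become
\begin{equation}
 8-6a_2+12b_2+3\dot a_2=0,\qquad 2a_2-4b_2+3\dot b_2-\tfrac43=0 .
\end{equation}
They imply $\dot a_2=2\dot b_2=-\frac8{15}$ and $a_2=2b_2+\frac{16}{15}$.

The last constant is fixed by the normalization of $h_2$. In Cartesian
components, the tidal part of the spatial metric in Eq.~\eqref{eq:ansatz} has
angular average $\frac2{15}(\beta+6\mu-\kappa+6\chi)\cE_{ij}$. At order $m^2$,
this equals $\frac2{15}(30b_2-\frac{631}{10})m^2\cE_{ij}$. Requiring it to
vanish at $L=0$ gives
\begin{equation}\label{eq:a2}
 a_2=\frac{791}{150}-\frac8{15}L,\qquad b_2=\frac{631}{300}-\frac4{15}L .
\end{equation}
The average is then $-\frac{16}{15}m^2\cE_{ij}L$, which is the logarithmic term
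of the known second-order Lorenz-gauge field~\cite{PM}.

The $y$ and $y^2$ columns of Eq.~\eqref{eq:table} solve the same Poisson
equations as the corresponding terms in $h_1$ and $h_2$. They could therefore
differ from those terms only by harmonic functions, of degree $-1$ or $1$ in
$h_1$ and of degree $-2$ or $0$ in $h_2$. All the terms in question are even on
the sphere, which excludes degrees $1$ and $-2$. Degree $-1$ is fixed by
Eq.~\eqref{eq:h1}, and degree $0$ by Eq.~\eqref{eq:a2}. The columns thus agree
with $h_1$ and $h_2$.

Let $m^3h_3^*$ be the perturbation given by the $y^3$ column. Since the metric
is vacuum, $-N_3=\dG[h_3^*]$. The gauge of $h_3^*$ is irrelevant here.

\subsection{The flux}

The flux involves only $\dG_{\rho\rho}$ and $\dG_{\rho A}$, which follow from
the Gauss-Codazzi equations for the tubes of constant $\rho$. For the
metric~\eqref{eq:ansatz}, the lapse is $\nu=(V+\beta q)^{1/2}$. The extrinsic
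curvature has components $K^\tau{}_\tau=k_1$ and
$K^A{}_B=k_2\delta^A_B+k_3q^A{}_B$, where
\begin{equation}
 2\nu k_1=\frac{U'}U+\Bigl(\frac\alpha U\Bigr)'q,\qquad
 2\nu k_2=\frac{(\rho^2W)'}{\rho^2W}
 +\Bigl[\Bigl(\frac\kappa W\Bigr)'+\frac{6\mu}{\rho W}\Bigr]q,\qquad
 2\nu k_3=\Bigl(\frac\chi W\Bigr)'-\frac{2\mu}{\rho W}.
\end{equation}
With $\perp$ denoting the unit normal, to first order in $q$,
\begin{subequations}\label{eq:GC}
\begin{align}
 G_{\perp\perp}&=2k_1k_2+k_2^2-\frac1{\rho^2W}
 \Bigl[1+\Bigl(\frac{2\kappa+6\chi}W+\frac{3\alpha}U\Bigr)q\Bigr],\\
 G_{\perp A}&=-D_A(k_1+k_2)
 +\Bigl[\frac{\alpha(k_2-k_1)}{2U}-2k_3\Bigr]q_A .
\end{align}
\end{subequations}
On the background, $k_1=\rho q$, $k_2=1/\rho-\rho q/6$, and $k_3=-\rho/6$, and
both expressions vanish.

Varying the background in the direction $h_3^*$ gives
\begin{gather}
 \delta\Bigl(\frac\alpha U\Bigr)=\frac{2a_2-\frac73}\rho,\qquad
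 \delta\Bigl(\frac\kappa W\Bigr)=\frac{\frac{166}{15}-4a_2}\rho,\qquad
 \delta\Bigl(\frac\chi W\Bigr)=\frac{2a_2-\frac{182}{15}}\rho,\\
 \delta k_1=-\frac3{\rho^4}+\Bigl(\frac{169}{30}-a_2\Bigr)\frac q{\rho^2},\qquad
 \delta k_2=-\frac1{\rho^4}+\Bigl(7a_2-\frac{83}3\Bigr)\frac q{\rho^2},\qquad
 \delta k_3=\Bigl(\frac{119}{10}-3a_2\Bigr)\frac1{\rho^2}.
\end{gather}
Inserting these and $\delta W=4/\rho^3$ into the variation of
Eq.~\eqref{eq:GC}, we obtain
\begin{equation}
 \dG_{\rho\rho}[h_3^*]=-\frac4{\rho^5}
 +\Bigl(2a_2+\frac{98}5\Bigr)\frac q{\rho^3},\qquad
 \dG_{\rho A}[h_3^*]=\Bigl(a_2-\frac{29}{15}\Bigr)\frac{q_A}{\rho^2}.
\end{equation}

Per unit proper time, Eq.~\eqref{eq:F3} now reads
\begin{equation}
 \fp_{\rho\to0}\oint\bigl(X^\rho\dG_{\rho\rho}+X^A\dG_{\rho A}\bigr)
 \rho^2\bigl(1+\tfrac13\rho^2q\bigr)d\Omega
 =8\pi\bigl(c_1\Delta\partial_iX^i+c_2\,\cE_{ij}\partial^iX^j\bigr)\big|_\gamma.
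\end{equation}
First take $X^i=\rho^2x^i$. The left-hand side is $-16\pi$, and
$\Delta\partial_iX^i=30$, so $c_1=-1/15$.

Next take $X^i=z^i{}_jx^j$, with $z_{ij}$ constant, symmetric, and trace-free.
Setting $z=z_{ij}n^in^j$, we have $X^\rho=\rho z$ and $X^A=\frac12D^Az$. The
angular integrals are $\oint zq\,d\Omega=\frac{8\pi}{15}z^{ij}\cE_{ij}$ and
$\oint q_AD^Az\,d\Omega=6\oint zq\,d\Omega$. The finite part sets $L=0$, so
\begin{equation}
 c_2=\frac1{15}\Bigl[-\frac43+\Bigl(2a_2+\frac{98}5\Bigr)
 +3\Bigl(a_2-\frac{29}{15}\Bigr)\Bigr]_{L=0}
 =\frac1{15}\Bigl(\frac{791}{30}+\frac{187}{15}\Bigr)=\frac{233}{90}.
\end{equation}

\end{document}
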